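# Equipotential Surfaces and the Topology of the Vacuum Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrante and Guralnik argued that different phases of a field theory are topologically inequivalent, and that the equipotential surfaces record the difference. We prove a corrected form of this statement together with its converse. Surfaces are compared by measure-preserving homeomorphisms that are defined off sets of vanishing measure and have a modulus of continuity independent of the volume. When the pure phases are Bernoulli and form one symmetry orbit 𝓜, a typical equipotential surface is equivalent to 𝓜 times a round sphere. The homeomorphism type of 𝓜 is then a complete invariant. We verify the hypotheses for lattice λφ⁴ theory at all couplings in dimension d ≥ 3 and all non-critical couplings in d = 2. We also verify them for the XY model at all but countably many temperatures.

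**Keywords:** Spontaneous Symmetry Breaking, Phase Transitions, Moduli Space Topology, Concentration of Measure, Ornstein Theory.

## 1 Introduction

When a symmetry group G is broken to a subgroup H, the vacua form the manifold G/H. It is natural to ask whether configuration space knows about this manifold. Ferrante and Guralnik [1] argued, semiclassically and through examples, that it does. In their picture the equipotential surfaces foliate configuration space, and a phase transition occurs exactly when the leaves change diffeomorphism type. This is a strong form of the topological hypothesis of Franzosi and Pettini [2].

Read literally, the criterion fails. Kastner and Mehta [3] observed that the leaves of lattice φ⁴ theory do not change at positive energy, although the numerically determined transition can lie there. They suggested concentration of measure as an alternative mechanism. Gori, Franzosi and Pettini [4] replied, on numerical evidence, that the leaves split in two *asymptotically*. Baroni [5] studied related dumbbell-shaped surfaces. On the rigorous side, phase coexistence is known to obstruct finitary codings [6] and Gaussian concentration [7]. To our knowledge, no earlier result identifies the large-volume type of the leaves or shows that it is constant throughout a phase.

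Our goal is to do both. We define an equivalence ≃ of sequences of spaces and prove that a typical leaf satisfies

$$\Sigma_E\;\simeq\;\mathcal M\times S_N ,$$

where 𝓜 is the moduli space of pure phases and S_N is a round sphere (Theorem 1). Two theories covered by the theorem have equivalent leaves *if and only if* their moduli spaces are homeomorphic. For λφ⁴ theory the leaf is one sphere in the symmetric phase and two in the broken phase (Theorem 2), which proves a version of the splitting proposed in [4]. For the magnetized XY model it is a circle times a sphere (Theorem 3).

The language of metric measure spaces is Gromov's [8]. Ergodic-theoretic isomorphisms were used as almost continuous maps of finite configuration spaces by Austin [9]. Our main outside tools are Ornstein theory [10–12], Marton's inequality [13], and recent theorems on the φ⁴ model [16, 17].

The paper is organized as follows. Section 2 defines the equivalence and shows which topology it retains. Section 3 proves the classification and applies it to the λφ⁴ potential. Section 4 treats a continuous symmetry, and Section 5 lists what remains open.

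## 2 Equipotential Surfaces and the Mean-Square Metric

Let Λ = (ℤ/Lℤ)^d with L even, let N = L^d, and let θ_x denote the shift. The field takes values in Q, which is ℝ^k or the unit sphere of ℝ^k (with k ≥ 2 for the sphere). The potential, or Euclidean action, is a non-constant function

$$V(\phi)=\sum_{x\in\Lambda}\big[U(\phi_x)+W(\theta_x\phi)\big].$$

Here U and W are polynomials, and W involves finitely many sites y at mutual distance at most r. We assume that on Q

$$U(\phi_x)\ge c|\phi_x|^4-C,\qquad 0\le W\le C\Big(1+\sum_y|\phi_y|^2\Big).$$

Constants c, C > 0 never depend on L. We fix a closed group G ⊂ O(k) preserving U and W.

The thermal measure is P_L ∝ e^{−βV}dφ. For a regular value E, the *leaf* Σ_E = V⁻¹(E) carries the microcanonical probability σ_E ∝ dA/|∇V|. By the co-area formula, σ_E is P_L conditioned on V = E. Distances are measured per unit volume:

$$\|\phi-\psi\|^2=\frac1N\sum_x|\phi_x-\psi_x|^2 .$$

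Two examples motivate the definition that follows.

**Independent oscillators.** For the quadratic potential Σφ_x², every leaf is a dilate of S_N = {z ∈ ℝ^N : ‖z‖ = 1} with its uniform measure. By Lévy's concentration theorem [8], functions on S_N with a fixed modulus of continuity become constant in probability as N → ∞.

**Double wells.** Take U = μφ²/2 + λφ⁴/4 with μ < 0 < λ. Without a gradient term, V has the critical values −jμ²/4λ for j = 0, …, N, but there is no phase transition. With the gradient term, V has the form as² + bs⁴, b > 0, along each ray. Every leaf with E > 0 is therefore a smooth sphere, whichever phase it belongs to.

So the topology at fixed N is the wrong invariant. We need maps that are controlled uniformly in N.

**Definition.** Let X_L and Y_L be sequences of complete separable metric spaces with non-atomic probability measures. We write X_L ≃ Y_L if there are compact sets A_L ⊂ X_L and A′_L ⊂ Y_L, of measure tending to 1, and measure-preserving homeomorphisms f_L : A_L → A′_L such that all the maps f_L and f_L⁻¹ share one modulus of continuity.

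This is an equivalence relation, and its content lies in the common modulus. It can be established by coupling.

**Lemma 1.** Suppose that couplings π_L of X_L and Y_L give measure tending to 1 to Borel sets R_L with the following property. Whenever L_j → ∞ and (x_j, y_j), (x′_j, y′_j) ∈ R_{L_j}, we have dist(x_j, x′_j) → 0 if and only if dist(y_j, y′_j) → 0. Then X_L ≃ Y_L.

*Proof.* Partition the two spaces into countably many Borel cells C_i and D_j of diameter less than 1/L. Put w_ij = π_L(R_L ∩ (C_i × D_j)). The measures are non-atomic, so there are disjoint sets C_ij ⊂ C_i and disjoint sets D_ij ⊂ D_j of measure w_ij, and measure isomorphisms C_ij → D_ij.

Together these give a measure isomorphism between sets of measure π_L(R_L), whose graph lies within 1/L of R_L in each coordinate. By Lusin's theorem it restricts to a homeomorphism f_L of compact sets, at a loss of measure 1/L.

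Consider a sequence of pairs of points violating equicontinuity of f_L or f_L⁻¹. By compactness it has no subsequence with L constant. By hypothesis it has none with L → ∞. ∎

In particular, two sequences of measures on the same spaces are equivalent if they can be coupled at distance tending to 0 in probability. The next lemma shows that ≃ still retains topology.

**Lemma 2.** Let 𝓜 and 𝓜′ be homogeneous spaces of compact Lie groups, with their invariant probabilities. Then 𝓜 × S_N ≃ 𝓜′ × S_N if and only if 𝓜 and 𝓜′ are homeomorphic.

*Proof.* Suppose they are homeomorphic. The components of each have equal mass. The Oxtoby–Ulam theorem [14] says that two non-atomic, fully supported probabilities on a closed connected manifold differ by a homeomorphism. Hence there is a measure-preserving homeomorphism 𝓜 → 𝓜′ (trivially so in dimension zero). Take its product with the identity of S_N.

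Conversely, let the maps f_L be given, and embed 𝓜′ in a Euclidean space. The coordinates of the 𝓜′-component of f_L have a common concave modulus. By McShane's formula they extend to 𝓜 × S_N with the same modulus. Call the extension F_L, and put h_L(m) = ∫F_L(m, z)dz.

By Lévy's theorem, F_L − h_L → 0 in probability. By Arzelà–Ascoli, a subsequence of the h_L converges uniformly to a continuous map h. It carries the measure of 𝓜 to that of 𝓜′, so it maps 𝓜 into 𝓜′.

Along a further subsequence the inverses give a continuous h′ : 𝓜′ → 𝓜. The limiting joint law of the 𝓜- and 𝓜′-coordinates lies on the graph of h and on that of h′. Thus h and h′ are mutually inverse almost everywhere, and by continuity everywhere. ∎

## 3 Applications in Lattice Field Theory

For a finite set B ⊂ ℤ^d, let γ_B^ξ be the Gibbs law in B with boundary condition ξ, and let P_B be the law with free boundary condition. The law γ_B^ξ depends only on ξ in the outer r-boundary ∂B, and does so continuously in total variation. A *state* is a shift-invariant probability on Q^{ℤ^d} with these conditional laws and a finite fourth moment.

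Dropping W in the numerator and restricting to |φ_x| ≤ 1 in the denominator gives

$$\gamma_B^\xi\Big[\exp\Big(c\sum_{x\in B}|\phi_x|^4\Big)\Big]\le\exp\Big(C|B|+C\sum_{y\in\partial B}|\xi_y|^2\Big).\tag{3.1}$$

The same bound, without the boundary term, holds for P_B and P_L. By Jensen's inequality their averaged fourth moments are bounded. Moreover, for some K, the set

$$T_L=\Big\{\phi: N^{-1}\sum_x|\phi_x|^4\le K\Big\}$$

has P_L-probability tending to 1. The same holds for the uniform measure on S_N.

It will be convenient to use the bounded metric

$$\delta(\phi,\psi)=N^{-1}\sum_x\min(1,|\phi_x-\psi_x|).$$

On T_L, Cauchy–Schwarz gives δ ≤ ‖φ − ψ‖ and ‖φ − ψ‖² ≤ δ + 4(Kδ)^{1/2}. For measures concentrated on T_L, it therefore suffices to prove equivalence with respect to δ. For two laws on a box, d̄ denotes the least expected value of δ over their couplings.

Extend φ periodically. Its *empirical field* e_L(φ) is the law of θ_xφ for x uniform in Λ. We give measures on fields a bounded metric for the weak topology. Our hypotheses concern a state ν and its orbit 𝓜 = Gν ≅ G/H, where H is the stabilizer of ν.

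- **(H1)** Under P_L, dist(e_L(φ), 𝓜) → 0 in probability.
- **(H2)** The state ν is *Bernoulli*: it is the image of an i.i.d. field under a measurable map commuting with shifts.

The first says that a typical configuration lies in a single phase belonging to 𝓜. The second requires no rate of decay of correlations, so it allows critical points and Goldstone modes.

**Theorem 1.** *Assume (H1) and (H2). There are sets 𝓔_L of regular values, with P_L(V ∈ 𝓔_L) → 1, such that for every choice of E_L ∈ 𝓔_L,*

$$(\Sigma_{E_L},\sigma_{E_L})\;\simeq\;(Q^\Lambda,P_L)\;\simeq\;\mathcal M\times S_N .$$

*Call these leaves typical. Two theories on ℤ^d satisfying (H1) and (H2) have equivalent typical leaves if and only if their moduli spaces are homeomorphic.*

*If (H1) holds and 𝓜 is a point, then (H2) is also necessary for (Q^Λ, P_L) ≃ S_N.*

We use the following published results. Write D for relative entropy and I for mutual information.

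1. **Marton's inequality** [13]. A law ρ and a product law π on n coordinates can be coupled so that the expected fraction of unequal coordinates is at most (D(ρ‖π)/2n)^{1/2}.
2. **Ornstein theory for ℤ^d** [10]. Any two Bernoulli fields of infinite entropy are isomorphic, by a map commuting with shifts. A field generated by an increasing sequence of Bernoulli factors is Bernoulli.
3. **Følner independence** [11, 12]. A stationary finite-valued field satisfying (3.2) below is Bernoulli.

For a stationary field ν and B = {1, …, ℓ}^d, let ν_B be its law in B, and let ν_B^ξ be its conditional law given the exterior ξ. Følner independence means

$$\eta_\ell:=\int\bar d(\nu_B^\xi,\nu_B)\,d\nu(\xi)\longrightarrow0\qquad(\ell\to\infty).\tag{3.2}$$

The proof of Theorem 1 first couples a leaf to a mixture of infinite-volume phases, and then codes that mixture by Gaussian noise. We begin with a continuous-spin version of a theorem of den Hollander and Steif [12].

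**Lemma 3.** A stationary field with values in a Euclidean space that satisfies (3.2) is Bernoulli. Conversely, a Bernoulli state satisfies (3.2).

*Proof.* Take an increasing, generating sequence of finite partitions of the single-site space, whose cell boundaries have measure zero. Under the couplings in (3.2), each of the two fields has averaged law ν_B. For any s ∈ (0, 1), the expected fraction of sites where their cells differ is therefore at most

$$\eta_\ell/s+\nu(\phi_0\text{ is within }s\text{ of a cell boundary}).$$

By convexity of d̄, conditioning on less information does not increase the mean distance. So each finite-valued factor satisfies (3.2), and results 2 and 3 apply.

For the converse, let W_∂ ≥ 0 be the sum of the terms of V that join B to its complement. By Jensen's inequality, log(dγ_B^ξ/dP_B) ≤ βP_B[W_∂(·, ξ)]. By (3.1) and Cauchy–Schwarz,

$$I(\phi_B;\xi)\le \mathbb E\,D(\gamma_B^\xi\|P_B)\le C\,(|\partial B|\,|B|)^{1/2}=o(|B|).\tag{3.3}$$

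Write φ as a factor of an i.i.d. field z. Given ε > 0, choose a shift-commuting map κ of finite range R with 𝔼δ(φ, κ(z)) ≤ ε.

Resample z on the R-neighbourhood of B from its conditional law given φ_B alone. This preserves the joint law of (z, φ_B) and makes I(z; ξ) ≤ I(φ_B; ξ). Apply Marton's inequality conditionally on ξ. It gives an i.i.d. field z̃, independent of ξ, that differs from z on an expected fraction o(1) of the sites.

Then κ(z̃) is independent of ξ and has mean distance at most ε + o(1) from φ_B. Its law is within ε of ν_B. Hence limsup η_ℓ ≤ 2ε. ∎

A leaf is singular with respect to P_L, but forgetting a single site repairs this. Fix a site o, and let a prime denote restriction to Λ∖{o}.

**Lemma 4.** We have ∫D(σ′_E‖P′_L) P_L(V ∈ dE) ≤ log N + C.

*Proof.* The left side is I(V; φ′) = h(V) − h(V | φ′), where h is differential entropy. As in (3.1), P_L[e^{βV/2}] ≤ e^{CN}. Also V ≥ −CN. Hence 𝔼|V| ≤ CN and h(V) ≤ log N + C.

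Choose a real coordinate t of φ_o such that p = ∂_tV is not identically zero. Take it Cartesian for ℝ^k, and a rotation angle in a coordinate plane for the sphere. For large L, p is a fixed polynomial in the fields on a fixed finite set B₀ ∋ o.

Let q be the standard Gaussian, or the uniform measure, on Q^{B₀}. As in (3.1),

$$d\gamma_{B_0}^\xi/dq\le\exp\Big(C+C\sum_{y\in\partial B_0}|\xi_y|^2\Big).$$

By translation invariance, 𝔼D(γ_{B₀}^ξ‖q) ≤ C. This has two consequences.

- By the chain rule, h(t | all other coordinates) ≥ −C.
- A nonzero polynomial satisfies ∫|p|^{−ε}dq < ∞ for small ε > 0. The entropy inequality then gives 𝔼 log|p| ≥ −C.

As a function of t, V has at most C monotone pieces. Changing variables on each piece gives

$$h(V\mid\phi')\ge h(t\mid\text{all other coordinates})+\mathbb E\log|p|-\log C\ge -C' .\qquad∎$$

**Lemma 5.** Let ν be a Bernoulli state. Let ρ_L be laws on Q^Λ with ∫e_L dρ_L → ν and D(ρ′_L‖P′_L) = o(N). Then d̄(ρ_L, ν_Λ) → 0, where Λ is viewed as a box.

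*Proof.* Place translates of B = {1, …, ℓ}^d on a grid of spacing ℓ + r. Keep those blocks whose r-neighbourhood lies in the box and avoids o. Let ξ be the field outside the blocks and o.

Under both P′_L and ν_Λ, the blocks are conditionally independent given ξ, with laws γ^ξ. By the chain rule, the conditional law of the blocks under ρ_L has mean relative entropy o(N) with respect to this product. By Marton's inequality, replacing it by the product costs o(1) in d̄.

Next replace each factor γ^ξ by ν_B. The function F(ξ) = d̄(γ_B^ξ, ν_B) is bounded, continuous and local. Averaged over the position of the grid, the cost is at most the ρ_L-mean of ∫F de_L, which tends to η_ℓ. Fix a position that does at least as well as the average.

The same replacement for ν_Λ costs at most η_ℓ. Both laws have now been coupled to independent blocks of law ν_B. The remaining sites form a fraction at most dr/ℓ + o(1). Therefore

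$$\limsup_L\bar d(\rho_L,\nu_\Lambda)\le2\eta_\ell+dr/\ell .$$

Let ℓ → ∞ and use Lemma 3. ∎

Every state has infinite entropy, because the law of φ₀ given all other sites is non-atomic. So each Bernoulli phase is isomorphic to the i.i.d. real standard Gaussian field Ω. We need these isomorphisms to vary continuously over 𝓜, even when G → G/H has no continuous section. Write ν_m for the state corresponding to m ∈ 𝓜.

**Lemma 6.** Under (H2) there are isomorphisms Θ_m : Ω → ν_m, commuting with shifts, such that m ↦ Θ_m is continuous in probability.

*Proof.* Let 𝒜 be the topological group of shift-commuting automorphisms of Ω, with convergence in probability. We show that 𝒜 is contractible, adapting the Dixmier–Douady contraction of the unitary group [15].

By result 2, we may replace Ω by an i.i.d. field b of Brownian paths on [0, 1]. For 0 < s ≤ 1, put (R_s b)_x(u) = s^{−1/2}b_x(su). This is a copy of b, independent of the increments after time s. For T ∈ 𝒜, let T^{(s)} act by T on R_s b and leave those increments unchanged. Then T^{(s)} ∈ 𝒜 and T^{(1)} = T.

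For s > 0, the map (s, T) ↦ T^{(s)} is continuous by Lusin's theorem, since R_s b is continuous in s and has constant law. Furthermore,

$$\sup|(T^{(s)}b)_x-b_x|\le\sqrt s\,\big(\sup|(R_sb)_x|+\sup|(TR_sb)_x|\big).$$

Both paths on the right are standard Brownian. So T^{(s)} → id as s → 0, uniformly in T, and 𝒜 is contractible.

Fix one isomorphism Θ : Ω → ν. Then ι(h) = Θ⁻¹hΘ is a homomorphism H → 𝒜, continuous by Lusin's theorem. The associated bundle G ×_H 𝒜 over the compact manifold G/H has contractible fibre, so it has a section. That is, there is a continuous a : G → 𝒜 with a(gh) = ι(h)⁻¹a(g). The map gΘa(g) depends only on gH and gives the required family. ∎

**Proof of Theorem 1.**

*Step 1: choice of leaves.* Consider the three quantities

$$N^{-1}D(\sigma'_E\|P'_L),\qquad \sigma_E\big[\mathrm{dist}(e_L,\mathcal M)\big],\qquad 1-\sigma_E(T_L).$$

Their means over E tend to zero, by Lemma 4, (H1) and (3.1). By Markov's inequality they tend to zero uniformly on sets 𝓔_L of probability tending to 1. Let ρ_L be either P_L or σ_{E_L} with E_L ∈ 𝓔_L. It is G-invariant.

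*Step 2: coupling to the mixture of phases.* Choose finite sets G_L ⊂ G that become dense and satisfy |G_L| ≤ L. Let g(φ) ∈ G_L minimize dist(e_L(g⁻¹φ), ν). This minimum tends to zero in probability.

Let ρ_L^g be the law of g⁻¹φ given g(φ) = g. Since P_L is G-invariant, the mean over g of D((ρ_L^g)′‖P′_L) is at most D(ρ′_L‖P′_L) + log L = o(N). So the hypotheses of Lemma 5 hold uniformly on a set of values g of probability tending to 1. Hence the mean of d̄(ρ_L^g, ν_Λ) tends to zero.

We have thus coupled φ, at vanishing distance, to gφ̃, where φ̃ has law ν_Λ and is independent of g. Act on both fields by one independent Haar-distributed element of G. Lemma 1 gives

$$(Q^\Lambda,\delta,\rho_L)\simeq(Q^\Lambda,\delta,\bar\nu_\Lambda),\qquad\bar\nu=\int_{\mathcal M}\nu_m\,dm .$$

*Step 3: coding the mixture.* Let λ_m be the law of (z, Θ_m z), for z Gaussian. It is ergodic, and weakly continuous in m by Lemma 6. Draw m uniformly, draw (z, φ) from λ_m, and restrict both fields to Λ. By the ergodic theorem, if ε_L → 0 slowly enough, the set

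$$R_L=\{((m,z),\phi):\ \mathrm{dist}(e_L(z,\phi),\lambda_m)\le\varepsilon_L\}$$

has probability tending to 1.

We check the condition of Lemma 1. Take two sequences ((m_j, z_j), φ_j) and ((m̃_j, z̃_j), φ̃_j) in R_{L_j}. Every subsequence has a further one along which m_j → m, m̃_j → m̃, and the joint empirical field of the four configurations converges. The limit is a stationary law under which

$$(z,\phi)\sim\lambda_m,\qquad(\tilde z,\tilde\phi)\sim\lambda_{\tilde m}.$$

Along this subsequence δ(φ_j, φ̃_j) tends to 𝔼 min(1, |φ₀ − φ̃₀|), and likewise for z.

- If (m_j, z_j) and (m̃_j, z̃_j) approach each other, then m = m̃ and z = z̃ almost surely. So φ = Θ_m z = φ̃, and δ(φ_j, φ̃_j) → 0.
- If δ(φ_j, φ̃_j) → 0, then φ = φ̃ almost surely. So ν_m = ν_{m̃}, which means m = m̃. Then z = Θ_m⁻¹φ = z̃, and δ(z_j, z̃_j) → 0.

Hence (Q^Λ, ν̄_Λ) is equivalent to 𝓜 times Gaussian space. Since ‖z‖ → 1 in probability, the coupling z ↦ z/‖z‖ replaces Gaussian space by S_N. Restricting to T_L converts δ into the mean-square metric. This proves the first assertion, and Lemma 2 gives the second.

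*Step 4: necessity.* Suppose that 𝓜 is a point and that P_L is equivalent to S_N, hence to Gaussian space. Extend the maps f_L to measure isomorphisms.

Use the blocks of Lemma 5, and let ξ be the field outside them. Obtain φ* from φ by resampling ξ given the blocks. By conditional independence of the blocks and the estimate (3.3), I(f_L(φ*); ξ) ≤ ε_ℓN with ε_ℓ → 0.

Marton's inequality gives a Gaussian z̃, independent of ξ, at mean distance at most ε_ℓ^{1/2} from f_L(φ*). The field ψ = f_L⁻¹(z̃) has law P_L and is independent of ξ. By equicontinuity, limsup_L 𝔼δ(φ, ψ) → 0 as ℓ → ∞.

Restrict this coupling to the blocks. Since P_L → ν locally by (H1), we obtain (3.2). Lemma 3 then gives (H2). ∎

Within the class of theories covered, three conclusions follow.

1. Phases with non-homeomorphic moduli spaces have inequivalent leaves. This is the inequivalence asserted in [1].
2. There is no other obstruction. The maps f_L relate any two theories with homeomorphic moduli spaces, whatever their couplings or field content.
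3. Every topological invariant of 𝓜, including its Euler characteristic, is an invariant of the sequence of leaves.

To apply the theorem we need a test for (H1). Put M_L = N⁻¹Σφ_x and m* = |ν[φ₀]|.

**Lemma 7.** Hypothesis (H1) holds if

- (i) every state is a mixture of states in 𝓜;
- (ii) distinct states in 𝓜 have distinct means;
- (iii) liminf P_L[|M_L|²] ≥ m*².

*Proof.* By (3.1), the laws of e_L are tight. For f bounded, continuous and local, distant translates of f − γ_B[f] are orthogonal under P_L. Their spatial average therefore tends to zero in L². So every subsequential limit of e_L is almost surely a state.

By the fourth-moment bound, M_L converges in law, with its second moment, to the mean of this random state. By (i), that mean has length at most m*. By (iii), its length equals m* almost surely. Strict convexity of the ball and (ii) force the state to lie in 𝓜. ∎

### 3.1 The λφ⁴ Potential

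Let d ≥ 2, Q = ℝ, G = ℤ₂, and

$$V=\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_x\Big(\frac\mu2\phi_x^2+\frac\lambda4\phi_x^4\Big),\qquad\lambda>0,\ \mu\in\mathbb R .$$

This is the model of Gunaratnam, Panagiotis, Panis and Severo, with hopping β and single-site weight exp(−gφ⁴ − aφ²), where g = βλ/4 and a = β(μ/2 + d). Let ν^± be its plus and minus states, with means ±m*. Let β_c(g, a) be the hopping above which m* > 0. We use three of their results.

- Every tempered translation-invariant Gibbs measure is a mixture of ν⁺ and ν⁻ [16]. Our states are tempered, by the ergodic theorem.
- For d ≥ 3, m* = 0 at β = β_c [16].
- For β > β_c and ε > 0, consider the box {−n, …, n}^d with free boundary condition. The probability that its average field has modulus at most m* − ε tends to zero [17, Theorem 1.1].

Call the couplings τ = (β, μ, λ) *symmetric* if m* = 0, and *broken* if β > β_c(g, a). For d ≥ 3 every τ is one or the other. For d = 2 this holds off the critical surface.

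**Theorem 2.** *Typical leaves of lattice λφ⁴ theory satisfy*

$$\Sigma_E\simeq S_N\quad(\tau\text{ symmetric}),\qquad\Sigma_E\simeq S_N\sqcup S_N\quad(\tau\text{ broken}),$$

*where the two spheres have equal mass and lie a fixed distance apart. Typical leaves at two such values of τ are equivalent if and only if both values are symmetric or both are broken.*

*Proof.* Take ν = ν⁺. Since ν⁻ is stochastically dominated by ν⁺, the two coincide exactly when m* = 0. This and the first quoted result give (i) and (ii) of Lemma 7.

Condition (iii) is trivial if m* = 0. In the broken case, the third quoted result gives it for the free box of side L − 1. By Griffiths' inequalities, two-point functions on the torus are nonnegative and dominate those of this box. So (H1) holds.

For (H2) we adapt the monotonicity argument known for the Ising model [11] to unbounded fields. Let ξ and ξ̃ be independent samples of ν⁺, and let ζ = max(ξ, ξ̃). Let m_B(ξ) be the mean of |B|⁻¹Σ_Bφ_x under γ_B^ξ.

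By the FKG inequality, γ_B^ζ dominates both γ_B^ξ and γ_B^{ξ̃}. Monotone couplings and convexity of d̄ give

$$\eta_\ell\le\mathbb E\,\bar d(\gamma_B^\xi,\gamma_B^{\tilde\xi})\le2\big(\mathbb E\,m_B(\zeta)-m^*\big).$$

Now view the law 𝔼γ_B^ζ from a uniformly chosen site of B. By (3.1), its fourth moment stays bounded as ℓ → ∞. By continuity of the Gibbs kernels, every limit point is a state, and so has mean at most m*. Thus limsup 𝔼m_B(ζ) ≤ m*, and η_ℓ → 0. Lemma 3 gives (H2), and Theorem 1 applies. ∎

The sign of E plays no role. Typical broken leaves of positive energy are smooth spheres for each N, and their sequence is still equivalent to two spheres.

## 4 An Example with Continuous Symmetry

The XY model is the fixed-modulus version of the ungauged Landau–Ginzburg functional:

$$Q=S^1,\qquad G=SO(2),\qquad V=\sum_{\langle xy\rangle}(1-\phi_x\cdot\phi_y).$$

We use the following known facts.

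- The Gibbs laws with boundary condition e₁ = (1, 0) converge to an ergodic state ν with mean m*e₁ [18].
- If m* = 0, then ν is the only state [19]. This includes all temperatures in d = 2.
- If the free energy is differentiable at β, every state is a mixture of rotations of ν [20]. By convexity, this excludes at most countably many β.
- The infrared bound P_L[|φ̂(p)|²] ≤ C/|p|² holds for nonzero momenta p ∈ (−π, π]^d, where φ̂ is the unitary Fourier transform. Also, m* > 0 for d ≥ 3 and large β [21].

**Theorem 3.** *If m\* = 0, typical leaves of the XY model are equivalent to S_N. If m\* > 0 and the free energy is differentiable at β, they are equivalent to S¹ × S_N.*

*Proof of (H1).* Conditions (i) and (ii) of Lemma 7 follow from the facts above. Condition (iii) needs proof only for d ≥ 3. Let M_B be the average field in B, and let χ_B(p) = |B|⁻¹Σ_B e^{ipx}. By the infrared bound,

$$\limsup_L\big(P_L[|M_B|^2]-P_L[|M_L|^2]\big)\le C\int_{[-\pi,\pi]^d}\frac{|\chi_B(p)|^2}{|p|^2}\,dp .$$

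The right side tends to zero as B grows, by dominated convergence. Every local limit of P_L is a mixture of rotations of ν, so liminf P_L[|M_B|²] ≥ m*² by Jensen's inequality. This gives (iii).

*Proof of (H2).* We use the monotone representation of Chayes [22] and the cluster-colouring method of [23]. Write φ_x = (s_x a_x, s′_x b_x), with signs s and s′, a_x ∈ [0, 1], and b_x = (1 − a_x²)^{1/2}. Given a, the signs form two independent Ising models, with couplings βa_xa_y and βb_xb_y. Let ω and ω′ be their Fortuin–Kasteleyn bonds.

Order the triples X = (a, ω, ω′) by increasing a and ω and decreasing ω′. Let Π_B be the law of X with boundary condition e₁ outside B, extended by its maximal values.

We claim the following for B ⊂ B̃. Under Π_{B̃}, condition on all variables except those on B and on the edges touching B. The conditional law is then dominated by Π_B.

To see this, note that the conditional density of a, relative to a product measure, is proportional to Z(a)Z′(b). Here Z and Z′ are ferromagnetic Ising partition functions, with boundary sites identified according to the exterior bonds. By Griffiths' inequalities,

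$$\partial_{a_x}\log Z=\beta\sum_{y\sim x}a_y\langle s_xs_y\rangle$$

increases with every other a_y and with the identifications. The same holds for Z′ as a function of b.

So the density satisfies the FKG lattice condition, and the density under Π_B divided by it is increasing in a. This gives domination for a. Given ordered values of a, the bonds can be ordered too, since random-cluster measures are monotone in couplings and wiring. The claim follows.

Hence Π_B decreases to a stationary law Π as B grows, and the conditional domination passes to Π. Under a monotone coupling, the distance is bounded by the difference of the one-site means. These means under Π_B approach those under Π, uniformly at sites far from ∂B. So Π satisfies (3.2), and it is Bernoulli by Lemma 3.

It remains to recover the signs. Couple the Π_B monotonically, so that ω decreases and ω′ increases as B grows. An infinite cluster of the limiting ω always meets the boundary, and a finite cluster eventually stabilizes. Two sites joined in the limiting ω′ are joined for all large B. Therefore ν is obtained from Π by giving the sign + to infinite ω-clusters, and independent fair signs to all other clusters of ω and ω′.

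Given everything else, an ω′-bond is open with probability between p/(2 − p) and p, where p = 1 − e^{−2βb_xb_y}. Almost surely 0 < p < 1, because ν has absolutely continuous marginals. By the Burton–Keane theorem [24], ω′ has at most one infinite cluster. If it had one, the second component of φ would have a nonzero spatial average. This is impossible, since ν is ergodic with mean m*e₁.

Thus only finite clusters need random signs. Each can read its sign from an auxiliary i.i.d. field at its lexicographically first site. So ν is a factor of the product of Π and an i.i.d. field, and is Bernoulli. Theorem 1 applies, with 𝓜 a point or a circle. ∎

## 5 Conclusions

Once homeomorphisms are required to be uniform in the volume and negligible sets are discarded, the leaves of the theories above are classified by their vacuum manifolds. The examples fall into three distinct classes.

| Phase | Typical leaf | χ(𝓜) |
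|---|---|---|
| Symmetric λφ⁴, unmagnetized XY | S_N | 1 |
| Broken λφ⁴ | S_N ⊔ S_N | 2 |
| Magnetized XY | S¹ × S_N | 0 |

The classification also shows what this topology cannot see. By Theorem 3, typical leaves on the two sides of the Berezinskii–Kosterlitz–Thouless transition are equivalent.

The results have definite limits. They hold at fixed lattice spacing and give no explicit modulus of continuity. They cover all leaves outside a set of energies of vanishing thermal probability, and we have not shown that this exceptional set can be removed. The critical surface of φ⁴ theory in d = 2 would be covered by Theorem 2 once m* = 0 is proved there. Verifying (H1) and (H2) for non-abelian symmetries is left for future work; Theorem 1 already allows any compact G/H.

## References

1. D. D. Ferrante, G. S. Guralnik, *Phase Transitions and Moduli Space Topology*, arXiv:0809.2778.
2. R. Franzosi, M. Pettini, *Theorem on the origin of phase transitions*, Phys. Rev. Lett. 92 (2004) 060601.
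3. M. Kastner, D. Mehta, *Phase transitions detached from stationary points of the energy landscape*, Phys. Rev. Lett. 107 (2011) 160602.
4. M. Gori, R. Franzosi, M. Pettini, *Topological origin of phase transitions in the absence of critical points of the energy landscape*, arXiv:1706.01430.
5. F. Baroni, *Models with symmetry-breaking phase transitions triggered by dumbbell-shaped equipotential surfaces*, Phys. Rev. E 100 (2019) 012124.
6. J. van den Berg, J. E. Steif, *On the existence and nonexistence of finitary codings for a class of random fields*, Ann. Probab. 27 (1999) 1501.
7. J.-R. Chazottes, J. Moles, F. Redig, E. Ugalde, *Gaussian concentration and uniqueness of equilibrium states in lattice systems*, arXiv:2006.05320.
8. M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces*, Birkhäuser, 1999, Chapter 3½.
9. T. Austin, *The geometry of model spaces for probability-preserving actions of sofic groups*, Anal. Geom. Metr. Spaces 4 (2016).
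10. D. Ornstein, B. Weiss, *Entropy and isomorphism theorems for actions of amenable groups*, J. Analyse Math. 48 (1987) 1.
11. S. Adams, *Følner independence and the amenable Ising model*, Ergodic Theory Dynam. Systems 12 (1992) 633.
12. F. den Hollander, J. E. Steif, *On K-automorphisms, Bernoulli shifts and Markov random fields*, Ergodic Theory Dynam. Systems 17 (1997) 405.
13. K. Marton, *Bounding d̄-distance by informational divergence: a method to prove measure concentration*, Ann. Probab. 24 (1996) 857.
14. J. C. Oxtoby, S. M. Ulam, *Measure-preserving homeomorphisms and metrical transitivity*, Ann. of Math. 42 (1941) 874.
15. J. Dixmier, A. Douady, *Champs continus d'espaces hilbertiens et de C\*-algèbres*, Bull. Soc. Math. France 91 (1963) 227.
16. T. S. Gunaratnam, C. Panagiotis, R. Panis, F. Severo, *Random tangled currents for φ⁴: translation invariant Gibbs measures and continuity of the phase transition*, arXiv:2211.00319.
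17. T. S. Gunaratnam, C. Panagiotis, R. Panis, F. Severo, *The supercritical phase of the φ⁴ model is well behaved*, arXiv:2501.05353.
18. A. Messager, S. Miracle-Solé, C.-E. Pfister, *Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model*, Commun. Math. Phys. 58 (1978) 19.
19. J. Bricmont, J.-R. Fontaine, L. J. Landau, *On the uniqueness of the equilibrium state for plane rotators*, Commun. Math. Phys. 56 (1977) 281.
20. J. Fröhlich, C.-E. Pfister, *Spin waves, vortices, and the structure of equilibrium states in the classical XY model*, Commun. Math. Phys. 89 (1983) 303.
21. J. Fröhlich, B. Simon, T. Spencer, *Infrared bounds, phase transitions and continuous symmetry breaking*, Commun. Math. Phys. 50 (1976) 79.
22. L. Chayes, *Discontinuity of the spin-wave stiffness for the two-dimensional XY model*, Commun. Math. Phys. 197 (1998) 623.
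23. O. Häggström, J. Jonasson, R. Lyons, *Coupling and Bernoullicity in random-cluster and Potts models*, Bernoulli 8 (2002) 275.
24. R. M. Burton, M. Keane, *Density and uniqueness in percolation*, Commun. Math. Phys. 121 (1989) 501.
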